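\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\overline\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}

\title[A short proof of unique continuation]{A short proof of strong unique continuation for $|\overline\partial u|\leq V|u|$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 35B60}

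\begin{document}

\begin{abstract}
Let $\Om\subset\C^n$ be open and connected, $n\geq 2$, and let $u\in W^{1,1}_\loc(\Om;\C^m)$ satisfy $|\db u|\leq V|u|$ with $V\in L^{2n}_\loc(\Om)$. We give an elementary proof that $u$ is zero if it vanishes to infinite order at one point. This contains the theorem of Shi, where $V\in L^q_\loc$ with $q\geq 2(2n)^2-1$. The proof rests on an $L^1$ Carleman inequality whose weight is adapted to $V$, and which follows from the Cauchy formula and H\"older's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{defn}
Let $\Om\subset\C^n$ be open and $1\leq p<\infty$. A function $u\in L^p_\loc(\Om;\C^m)$ is \emph{$L^p$-flat} at $z_0\in\Om$, or vanishes there to infinite order in the $L^p$ sense, if
\[
 \int_{B(z_0,t)}|u|^p=o(t^N)\quad\text{as $t\to0$, for every $N$.}
\]
\end{defn}

The aim of this note is to give a short and self-contained proof of the following strong unique continuation theorem.

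\begin{thm}\label{Thm::main}
Let $\Om\subset\C^n$ be open and connected, with $n\geq2$, and let $m\geq1$. Suppose that $u\in W^{1,1}_\loc(\Om;\C^m)$ satisfies
\begin{equation}\label{ineq}
 |\db u|\leq V|u|\quad\text{a.e. in $\Om$},
\end{equation}
where $0\leq V\in L^{2n}_\loc(\Om)$. If $u$ is $L^1$-flat at some $z_0\in\Om$, then $u=0$ a.e.\ in $\Om$.
\end{thm}

By H\"older's inequality, $L^q_\loc\subset L^{2n}_\loc$ for $q\geq 2n$, $W^{1,p}_\loc\subset W^{1,1}_\loc$, and $L^{p'}$-flatness implies $L^1$-flatness. Hence both parts of the main theorem of Shi \cite[Theorem 1.2]{Shi} are special cases.

\begin{cor}[Shi]\label{Cor::Shi}
Let $\Om$ be as above, let $2(2n)^2-1\leq q\leq\infty$, and define $p,p'$ by $\frac1p+\frac1{p'}=1$ and $\frac1p-\frac1{p'}=\frac1q$. Assume that either
\begin{enumerate}[(i)]
\item $q<\infty$ and $m\geq1$, or
\item $q=\infty$ and $m=1$.
\end{enumerate}
If $u\in W^{1,p}_\loc(\Om;\C^m)$ satisfies \eqref{ineq} with $V\in L^q_\loc(\Om)$ and is $L^{p'}$-flat at some point, then $u=0$ a.e.\ in $\Om$.
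\end{cor}

The exponent $2n$ in Theorem~\ref{Thm::main} cannot be lowered, as the well-known examples $u=e^{-|z|^{-\ve}}$ show. For $n\geq2$ the theorem also covers the two questions raised in \cite{Shi}. As a statement, however, it goes beyond the results described next only in asking less regularity of $u$. Our main point is the proof.

Shi obtains (i) by the method of Wolff \cite{Wol90}, from the Taylor remainders of the Bochner--Martinelli kernel, oscillatory integrals on the sphere and Wolff's lemma on measures. For (ii) he uses a theorem of Gong and Rosay \cite{GR07} on zero sets. Two shorter arguments have since appeared. Both follow Pan and Zhang's treatment of smooth solutions \cite{PZ25} in restricting $u$ to the complex lines through $z_0$, so both must show that almost every restriction is a flat Sobolev solution in the plane.

Pan and Zhang \cite{PZ24} treat $u\in W^{1,1}_\loc$ and $V\in L^q_\loc$ with $q>2n$. They raise $u$ to $W^{1,q}_\loc$ by an elliptic bootstrap, turn integral flatness into pointwise flatness, and apply their planar theorem \cite{PZ23} on the lines. Shao, Shi and Wu \cite{SSW26} reach $V\in L^{2n}_\loc$ for $L^2$-flat solutions in $W^{1,2}_\loc$. They control the restrictions by Hardy's inequality, transfer flatness by the Borel--Cantelli lemma, and prove a weighted planar theorem from the Stein--Weiss inequality. Both papers finish by invoking the weak unique continuation theorem of \cite{PZ23}.

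We also use complex lines, but we restrict only test functions to them, never the solution. On the line through $0$ with direction $\zeta$, let $r(\zeta)$ be the largest radius in $[0,1]$ within which $V$ is small, and put $\rho(z)=r(z/|z|)/|z|$. Integrating an elementary planar estimate over all lines gives the Carleman inequality
\[
 \int_{\{\rho>1\}}\rho^{\nu}\,V|f|\leq\frac12\int_{\C^n}\rho^{\nu}\,|\db f|,\qquad \nu=\tfrac12,\tfrac32,\dots,
\]
for $f$ compactly supported away from $0$. As this is an $L^1$ inequality on $\C^n$, it applies directly to cutoffs of $u$, and it yields $V|u|=0$ on $\{\rho>1\}$. We may take $V=0$ wherever $u=0$, so $V$ itself vanishes on this set. The maximality of $r(\zeta)$ then forces $r(\zeta)=1$, and $u$ is holomorphic in the unit ball. No bootstrap, Sobolev embedding, fractional integration theorem or earlier unique continuation theorem for \eqref{ineq} is needed.

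Several ingredients are borrowed. Dividing by $w^k$, applying the Cauchy formula and absorbing the potential term goes back to Carleman \cite{Car33} and Hartman and Wintner \cite{HW53}. Pan and Zhang note in \cite[Section 3]{PZ23} that H\"older's inequality suffices for the absorption when the planar potential is in $L^p$ with $p>2$. The use of the polar formula \eqref{polar} in this problem comes from \cite{PZ25}. Lemma~\ref{Lem::plane} is an $L^1$ counterpart of the planar Carleman inequality of \cite{SSW26}, whose exponents are likewise shifted away from the integers. Carleman weights that depend on the potential appear, for second order equations, in the work of Koch and Tataru \cite{KT01}. What we add is the weight $\rho$ and the maximality argument, which together replace the slicing of $u$ and the appeal to weak unique continuation.

Throughout, $n\geq2$. We write $B$ for the open unit ball of $\C^n$, $S$ for its boundary, $\sigma$ for surface measure on $S$, and $dA$ for area measure on $\C$. Integrals over subsets of $\C^n$ are taken with respect to Lebesgue measure. For $f$ with values in $\C^m$ we use the Euclidean norm and put $|\db f|^2=\sum_j|\partial f/\partial\overline z_j|^2$.

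\section{A weighted estimate for the Cauchy kernel}

\begin{lemma}\label{Lem::plane}
There is $\delta>0$, depending only on $n$, with the following property. If $W\geq0$ is measurable on $\C$ and $\int_\C W^{2n}|w|^{2n-2}\,dA\leq\delta$, then
\begin{equation}\label{plane}
 \int_\C|w|^{-\nu}\,W|g|\,dA\leq\frac12\int_\C|w|^{-\nu}\,|\db g|\,dA
\end{equation}
for all $\nu\in\frac12+\Z$ and all $g\in C_c^\infty(\C\setminus\{0\};\C^m)$.
\end{lemma}

\begin{proof}
Multiplication by an integer power of $w$ commutes with $\db$ on $\C\setminus\{0\}$, so we may assume $\nu=\frac12$. The Cauchy--Pompeiu formula $g(w)=\frac1\pi\int_\C\frac{\db g(\xi)}{w-\xi}\,dA(\xi)$ and Tonelli's theorem give
\[
 \int_\C|w|^{-\frac12}\,W|g|\,dA\leq\frac1\pi\int_\C K(\xi)\,|\xi|^{-\frac12}|\db g(\xi)|\,dA(\xi),
 \qquad
 K(\xi)=\int_\C\frac{|\xi|^{\frac12}\,W(w)}{|w|^{\frac12}\,|w-\xi|}\,dA(w).
\]
It remains to arrange that $K\leq\pi/2$. Put
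\[
 d\mu=\frac{dA}{|w|^2},\qquad \kappa(w)=\frac{|w|^{\frac12}}{|w-1|},\qquad s=\frac{2n}{2n-1}.
\]
Then $\kappa\in L^s(\mu)$: it is $O(|w|^{1/2})$ at $0$ and $O(|w|^{-1/2})$ at infinity, and $\kappa^s$ is integrable near $1$ because $s<2$. The measure $\mu$ is invariant under $w\mapsto w/\xi$, so H\"older's inequality gives, for $\xi\neq0$,
\[
 K(\xi)=\int_\C|w|\,W(w)\,\kappa(w/\xi)\,d\mu(w)\leq\delta^{\frac1{2n}}\|\kappa\|_{L^s(\mu)}.
\]
We choose $\delta$ so that the right-hand side equals $\pi/2$.
\end{proof}

\section{A Carleman inequality adapted to the potential}

For every Borel function $F\geq0$ on $\C^n$ we have
\begin{equation}\label{polar}
 \int_S\int_\C F(w\zeta)\,|w|^{2n-2}\,dA(w)\,d\sigma(\zeta)=2\pi\int_{\C^n}F.
\end{equation}
Indeed, after writing $w=te^{i\theta}$ and using the invariance of $\sigma$ under $\zeta\mapsto e^{i\theta}\zeta$, this is the usual formula for polar coordinates.

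\begin{prop}\label{Prop::Carleman}
Let $0\leq V\in L^{2n}(B)$. There is a Borel function $\rho$ on $\C^n\setminus\{0\}$, with $0\leq\rho(z)\leq1/|z|$, such that the following hold for the set $G=\{\rho>1\}\subset B$.
\begin{enumerate}[(i)]
\item If $f\in W^{1,1}(\C^n;\C^m)$ has compact support in $\C^n\setminus\{0\}$, then
\begin{equation}\label{Carleman}
 \int_G\rho^\nu\,V|f|\leq\frac12\int_{\C^n}\rho^\nu\,|\db f|<\infty,\qquad\nu=\tfrac12,\tfrac32,\dots.
\end{equation}
\item If $V=0$ a.e.\ in $G$, then $V=0$ a.e.\ in $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a Borel representative of $V$, and let $\delta$ be as in Lemma~\ref{Lem::plane}. For $\zeta\in S$ and $0\leq t\leq1$ set
\[
 \Phi(t,\zeta)=\int_{|w|<t}V(w\zeta)^{2n}\,|w|^{2n-2}\,dA(w),
 \qquad
 r(\zeta)=\max\{t\in[0,1]:\Phi(t,\zeta)\leq\delta\}.
\]
The maximum exists by monotone convergence. The function $r$ is Borel, since $\{r\geq t\}=\{\Phi(t,\cdot)\leq\delta\}$, and it satisfies $r(e^{i\theta}\zeta)=r(\zeta)$. Define $\rho(z)=r(z/|z|)/|z|$. Then for $w\neq0$ and $\zeta\in S$,
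\[
 \rho(w\zeta)=\frac{r(\zeta)}{|w|},\qquad\text{and}\qquad w\zeta\in G\iff|w|<r(\zeta).
\]

(i) Suppose first that $f$ is smooth, and fix $\zeta\in S$. The function $g(w)=f(w\zeta)$ satisfies $|\db g(w)|\leq|\db f(w\zeta)|$ by the chain rule and the Cauchy--Schwarz inequality. Let $W(w)=V(w\zeta)$ for $|w|<r(\zeta)$, and $W(w)=0$ otherwise. Lemma~\ref{Lem::plane}, with $\nu-(2n-2)$ in place of $\nu$, gives
\[
 \int_{|w|<r(\zeta)}|w|^{-\nu}\,V(w\zeta)|f(w\zeta)|\,|w|^{2n-2}\,dA
 \leq\frac12\int_\C|w|^{-\nu}\,|\db f(w\zeta)|\,|w|^{2n-2}\,dA.
\]
Multiply by $r(\zeta)^\nu$ and integrate over $S$. By \eqref{polar}, the result is \eqref{Carleman}.

For general $f$, take mollifications $f_j$ with $f_j\to f$ a.e.\ and $\db f_j\to\db f$ in $L^1$, all supported in one compact subset of $\C^n\setminus\{0\}$. Since $\rho^\nu$ is bounded on that set, the right-hand side of \eqref{Carleman} for $f_j$ converges to the one for $f$, which is finite. On the left we use Fatou's lemma.

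(ii) By \eqref{polar} and the hypotheses, almost every $\zeta$ satisfies $\Phi(1,\zeta)<\infty$ and $\Phi(r(\zeta),\zeta)=0$. For such $\zeta$ the function $\Phi(\cdot,\zeta)$ is continuous, so the maximality of $r(\zeta)$ forces $r(\zeta)=1$. Thus $\Phi(1,\zeta)=0$ for almost every $\zeta$, and $\int_BV^{2n}=0$ by \eqref{polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::main}]
It is enough to show that $u=0$ a.e.\ in $B(a,R)$ whenever $u$ is $L^1$-flat at $a$ and $\overline{B(a,R)}\subset\Om$. Indeed, the open set of points near which $u$ vanishes a.e.\ then contains $z_0$. With each of its points $a$ it contains every such ball $B(a,R)$, so it is closed in $\Om$, and hence equals $\Om$.

After a translation and a dilation we may assume that $B(a,R)=B$. We may also assume that
\begin{equation}\label{normal}
 V=0\quad\text{wherever }u=0,
\end{equation}
since this does not change the product $V|u|$. Let $\rho$ and $G$ be given by Proposition~\ref{Prop::Carleman} for this $V$.

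Let $f=\phi u$, where $\phi\in C_c^\infty(\Om)$ equals $1$ on $B$. For $0<\ve<\frac12$, choose a smooth $\chi_\ve:\C^n\to[0,1]$ that equals $0$ for $|z|\leq\ve$ and $1$ for $|z|\geq2\ve$, with $|\db\chi_\ve|\leq C/\ve$. Fix $\nu\in\{\frac12,\frac32,\dots\}$ and apply \eqref{Carleman} to $\chi_\ve f$. We have $f=u$ and $|\db f|\leq V|u|$ on $G$, while $\rho\leq1$ off $G$, and $\rho\leq1/\ve$ on the support of $\db\chi_\ve$. Therefore
\[
 2\int_G\rho^\nu\chi_\ve V|u|
 \leq\int_{\C^n}\rho^\nu\,|\db(\chi_\ve f)|
 \leq\int_G\rho^\nu\chi_\ve V|u|+\int_{\C^n}|\db f|+C\ve^{-\nu-1}\int_{B(0,2\ve)}|u|.
\]
The integral over $G$ is finite by \eqref{Carleman}, so we may subtract it from both sides. As $\ve\to0$ the last term tends to $0$ by flatness, and Fatou's lemma gives
\[
 \int_G\rho^\nu\,V|u|\leq\int_{\C^n}|\db f|.
\]
The right-hand side does not depend on $\nu$, and $\rho>1$ on $G$. Letting $\nu\to\infty$, we find that $V|u|=0$ a.e.\ in $G$. By \eqref{normal}, $V=0$ a.e.\ in $G$, and by Proposition~\ref{Prop::Carleman}\,(ii), $V=0$ a.e.\ in $B$.

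Thus $\db u=0$ in $B$, and $u$ agrees a.e.\ in $B$ with a holomorphic function. By flatness and the Cauchy estimates $|\partial^\alpha u(0)|\leq C_\alpha t^{-2n-|\alpha|}\int_{B(0,t)}|u|$, all its Taylor coefficients at $0$ vanish. Hence $u=0$ a.e.\ in $B$.
\end{proof}

\begin{rem}
The hypothesis $n\geq2$ was used only to have $s<2$ in Lemma~\ref{Lem::plane}. For $n=1$ and $V\in L^2_\loc$ the proof of that lemma breaks down. This case is treated by other estimates in \cite{PZ23} for $u\in W^{1,2}_\loc$, and in \cite{TH26} for $u\in W^{1,p}_\loc$ with $1<p<2$.
\end{rem}

\begin{thebibliography}{SSW26}

\bibitem[Car33]{Car33}
T.~Carleman, \emph{Sur les syst\`emes lin\'eaires aux d\'eriv\'ees partielles du premier ordre \`a deux variables}, C. R. Acad. Sci. Paris \textbf{197} (1933), 471--474.

\bibitem[GR07]{GR07}
X.~Gong and J.-P. Rosay, \emph{Differential inequalities of continuous functions and removing singularities of Rado type for $J$-holomorphic maps}, Math. Scand. \textbf{101} (2007), 293--319.

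\bibitem[HW53]{HW53}
P.~Hartman and A.~Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

\bibitem[KT01]{KT01}
H.~Koch and D.~Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. \textbf{54} (2001), 339--360.

\bibitem[PZ23]{PZ23}
Y.~Pan and Y.~Zhang, \emph{Unique continuation for $\bar\partial$ with square-integrable potentials}, New York J. Math. \textbf{29} (2023), 402--416.

\bibitem[PZ24]{PZ24}
Y.~Pan and Y.~Zhang, \emph{Unique continuation of Schr\"odinger-type equations for $\bar\partial$ II}, arXiv:2406.10749 (2024).

\bibitem[PZ25]{PZ25}
Y.~Pan and Y.~Zhang, \emph{Unique continuation of Schr\"odinger-type equations for $\bar\partial$}, Comm. Anal. Geom. \textbf{33} (2025), no.~8, 1975--2014; arXiv:2404.01947.

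\bibitem[SSW26]{SSW26}
G.~Shao, Z.~Shi and J.~Wu, \emph{Unique continuation property for $\bar\partial$ with $L^{2n}$ potentials}, arXiv:2611.12449 (2026).

\bibitem[Shi24]{Shi}
Z.~Shi, \emph{A unique continuation property for $|\overline\partial u|\leq V|u|$}, Math. Scand., doi:10.7146/math.scand.a-151062; arXiv:2406.07650 (2024). Numbering follows the arXiv version.

\bibitem[TH26]{TH26}
X.~Tang and S.~He, \emph{Strong unique continuation for the $\bar\partial$-operator with $L^2$ potentials}, arXiv:2611.37409 (2026).

\bibitem[Wol90]{Wol90}
T.~H. Wolff, \emph{Unique continuation for $|\Delta u|\leq V|\nabla u|$ and related problems}, Rev. Mat. Iberoamericana \textbf{6} (1990), 155--200.

\end{thebibliography}

\end{document}
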